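\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem 1.1}
\newtheorem*{thmB}{Theorem 1.2}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\mathbf{a}}
\newcommand{\tb}{\bar t}

\begin{document}

\title{Dihedral factorization in the subregular $J$-ring via the quadratic relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Xu's dihedral factorization theorem for the subregular $J$-ring $J_C$ of a Coxeter system. When products in $J_C$ are read off from the standard basis of the Hecke algebra, the quadratic relation for one generator becomes a three-term recursion. The factorization is the case in which one term vanishes. As applications, we recover from the same recursion the truncated Clebsch--Gordan rule, the descriptions of $J_C$ in terms of the Coxeter diagram, and the identification of certain subrings with free fusion rings.
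\end{abstract}

\maketitle

\section{Introduction}

The Hecke algebra $H$ of a Coxeter system $(W,S)$ has a standard basis $\{T_w\}$ and a Kazhdan--Lusztig basis $\{c_w\}$ \cite{KL}. From the leading terms of the structure constants of the second basis, Lusztig \cite{L2,LG} built the \emph{asymptotic Hecke algebra} $J=\bigoplus_{w\in W}\Z t_w$. Let $C$ be the set of elements of $W$, other than the identity, that have exactly one reduced word. The elements $t_w$ with $w\in C$ span a direct summand $J_C$ of $J$, called the \emph{subregular $J$-ring}.

Xu \cite{Xu} showed how to multiply in $J_C$ by manipulating words. This led to descriptions of $J_C$ for simply-laced and oddly-connected systems, and to a connection with free fusion rings. Dimitrov, Paquette, Wehlau and Xu \cite{DPWX} later used the same multiplication rules to present $J_C$ as a quotient of a path algebra.

These results rest on one theorem. We identify each element of $C$ with its reduced word. The \emph{dihedral segments} of such a word are its maximal contiguous subwords in at most two letters, listed from left to right. Consecutive segments share one letter. For instance, the segments of $12132321$ are $121$, $13$, $3232$ and $21$.

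\begin{theorem}[Dihedral factorization; {\cite[Theorem 1.4]{Xu}}]\label{thm:main}
If $x\in C$ has dihedral segments $x_1,\dots,x_l$, then $t_x=t_{x_1}t_{x_2}\cdots t_{x_l}$.
\end{theorem}

We derive this from the following recursion. For $w\in W$, put $\tb_w=t_w$ if $w\in C$ and $\tb_w=0$ otherwise.

\begin{theorem}\label{thm:rec}
If $x,y\in W$ and $s\in S$ satisfy $l(xsy)=l(x)+1+l(y)$, then
\[
\tb_{xs}\,\tb_{sy}=\tb_{xsy}+\tb_x\,\tb_y .
\]
\end{theorem}

The recursion is obtained by taking the coefficient of $v$ in the identity
\[
T_{xs}T_{sy}=(v-v^{-1})T_{xsy}+T_xT_y .
\]
When $s$ is the letter shared by two segments, the term $\tb_x\tb_y$ is zero, and Theorem \ref{thm:main} follows.

The proof in \cite{Xu} computes with the Kazhdan--Lusztig basis in a subquotient of $H$. It uses the formula for $c_sc_w$, a vanishing theorem for the $\mu$-coefficients in that formula, the recursion for the Kazhdan--Lusztig basis of a dihedral group, and an induction on the length of a segment inside an induction on the number of segments. Our proof needs only the outer induction, and it evaluates no product of Kazhdan--Lusztig basis elements. The general facts about cells that we quote (Proposition \ref{prop:cells}) also underlie the proof in \cite{Xu}.

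The observation that the structure constants of $J$ can be read from the products $T_xT_y$ is Lusztig's \cite[13.6]{LG}. Xi \cite[Chapter 6]{Xi} used the standard basis in this way to prove a factorization formula in affine type $A$, and this is the closest precedent for our method. What we add is Theorem \ref{thm:rec} and the deductions from it.

Sections 2 and 3 fix notation and state the results we quote. Theorems \ref{thm:rec} and \ref{thm:main} are proved in Sections 4.1 and 4.2. Nothing after that is needed for them: Section 4.3 completes the multiplication rule of $J_C$, and Sections 5 and 6 rederive the other main results of \cite{Xu}.

\section{Asymptotic Hecke algebras}

We follow the conventions of \cite{LG}, with equal parameters.

\subsection{Coxeter systems}
Let $(W,S)$ be a Coxeter system with $S$ finite, length function $l$ and Coxeter matrix $m$. Its Coxeter diagram $G$ has vertex set $S$ and an edge $\{a,b\}$ of weight $m(a,b)$ whenever $m(a,b)\ge3$. We write $\mathcal L(w)$ and $\mathcal R(w)$ for the left and right descent sets of $w$. If $w\in C$, then $\mathcal L(w)$ consists of the first letter of $w$ and $\mathcal R(w)$ of the last. Every nonempty contiguous subword of an element of $C$ lies in $C$.

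\subsection{Hecke algebras}
The Hecke algebra $H$ is the $\Z[v,v^{-1}]$-algebra with basis $\{T_w\}_{w\in W}$ in which $T_xT_y=T_{xy}$ whenever $l(xy)=l(x)+l(y)$, and
\begin{equation}\label{eq:quad}
T_s^2=(v-v^{-1})T_s+1\qquad(s\in S).
\end{equation}
The Kazhdan--Lusztig basis satisfies $c_w\in T_w+\sum_{u<w}v^{-1}\Z[v^{-1}]\,T_u$, where $<$ is the Bruhat order \cite[Chapter 5]{LG}. Inverting this unitriangular system gives finite expansions
\begin{equation}\label{eq:q}
T_w=\sum_u q_{u,w}\,c_u,\qquad q_{w,w}=1,\qquad q_{u,w}\in v^{-1}\Z[v^{-1}]\ \text{ for }u\ne w .
\end{equation}

\subsection{The ring $J$}
Write $c_xc_y=\sum_z h_{x,y,z}c_z$. Let $\la(z)$ be the largest degree in $v$ of $h_{x,y,z}$ as $x,y$ range over $W$, and let $\gamma_{x,y,z^{-1}}$ be the coefficient of $v^{\la(z)}$ in $h_{x,y,z}$. Then $J=\bigoplus_w\Z t_w$ is an associative ring under
\[
t_xt_y=\sum_z\gamma_{x,y,z^{-1}}\,t_z .
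\]
Lusztig establishes this, along with his properties P1--P15, assuming positivity of the Kazhdan--Lusztig basis and boundedness of $W$ \cite[Chapters 13--15, 18]{LG}. Positivity is a theorem of Elias and Williamson \cite{EW}. Boundedness, a standing assumption in \cite{Xu}, has since been proved by Chen and Hu \cite{CH}.

\section{The subregular $J$-ring}

For $X\subseteq W$, let $J_X$ be the span of the $t_w$ with $w\in X$. We use the following standard facts about Kazhdan--Lusztig cells.

\begin{proposition}\label{prop:cells}\leavevmode
\begin{enumerate}
\item As a ring, $J$ is the direct sum of the $J_E$ over all two-sided cells $E$ \cite[18.3]{LG}.
\item The function $\la$ is constant on two-sided cells, and $\la(s)=1$ for $s\in S$ \cite[13.7; 14.2, P1, P4]{LG}.
\item If $t_xt_y\ne0$, then $x$ and $y^{-1}$ lie in the same left cell \cite[14.2, P8]{LG}, and hence $\mathcal R(x)=\mathcal L(y)$ \cite[Proposition 2.4]{KL}.
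\item If $W$ is irreducible, then $C$ is a two-sided cell \cite[Proposition 3.8]{L83}.
\end{enumerate}
\end{proposition}

An element of $C$ lies in a single irreducible factor of $W$, and the cells of a product are the products of cells. So for any $W$, the set $C$ is a union of two-sided cells, each of which meets $S$. By (2), $\la=1$ on $C$. By (1), the projection $t_w\mapsto\tb_w$ is a ring homomorphism $J\to J_C$. Writing $[v]f$ for the coefficient of $v$ in a Laurent polynomial $f$, we conclude that for all $x,y\in W$,
\begin{equation}\label{eq:JC}
\deg h_{x,y,z}\le1\ \text{ for }z\in C,\qquad\text{and}\qquad \tb_x\tb_y=\sum_{z\in C}\bigl([v]h_{x,y,z}\bigr)\,t_z .
\end{equation}
By (3), for $x,y\in C$,
\begin{equation}\label{eq:zero}
t_xt_y=0\quad\text{unless the last letter of $x$ is the first letter of $y$.}
\end{equation}

\section{Computation of $J_C$}

\subsection{The quadratic relation}
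Define an additive map $\lambda\colon H\to J_C$ by
\[
\lambda\Bigl(\sum_{z\in W}f_zc_z\Bigr)=\sum_{z\in C}\bigl([v]f_z\bigr)\,t_z .
\]

\begin{lemma}\label{lem:lambda}
For all $x,y,w\in W$, we have $\lambda(T_xT_y)=\tb_x\tb_y$ and $\lambda\bigl((v-v^{-1})T_w\bigr)=\tb_w$.
\end{lemma}

\begin{proof}
Let $z\in C$. The coefficient of $c_z$ in $T_xT_y$ is $\sum_{x',y'}q_{x',x}\,q_{y',y}\,h_{x',y',z}$. By \eqref{eq:q} and \eqref{eq:JC}, every term with $(x',y')\ne(x,y)$ has degree at most $0$. So the coefficient of $v$ in the sum is $[v]h_{x,y,z}$, and \eqref{eq:JC} gives the first formula. The second holds because $[v]\bigl((v-v^{-1})q_{z,w}\bigr)=\delta_{z,w}$ by \eqref{eq:q}.
\end{proof}

\begin{thmB}
If $l(xsy)=l(x)+1+l(y)$, then $\tb_{xs}\tb_{sy}=\tb_{xsy}+\tb_x\tb_y$.
\end{thmB}

\begin{proof}
By \eqref{eq:quad}, $T_{xs}T_{sy}=T_xT_s^2T_y=(v-v^{-1})T_{xsy}+T_xT_y$. Apply $\lambda$.
\end{proof}

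\subsection{Dihedral factorization}

\begin{thmA}
If $x\in C$ has dihedral segments $x_1,\dots,x_l$, then $t_x=t_{x_1}\cdots t_{x_l}$.
\end{thmA}

\begin{proof}
There is nothing to prove if $l=1$. Otherwise write the word $x$ as $psq$, where $s\in S$ and $ps=x_1$. The words $p$ and $q$ are nonempty, and $sq$ has segments $x_2,\dots,x_l$. Since $x_1$ is maximal, the last letter of $p$ differs from the first letter of $q$, so $t_pt_q=0$ by \eqref{eq:zero}. Theorem \ref{thm:rec} now gives $t_x=t_{x_1}t_{sq}$, and we finish by induction on $l$.
\end{proof}

\subsection{Products in $J_C$}
By Tits' solution of the word problem \cite[Theorem 3.3.1]{BB}, the words in $C$ are the walks on $G$ that contain no alternating contiguous subword $aba\cdots$ of length $m(a,b)$. We say that a walk \emph{backtracks} along $\{a,b\}$ if it contains $aba$ or $bab$.

\begin{corollary}\label{cor:glue}
Let $ps$ and $sq$ be words in $C$, where $s\in S$. Suppose that $p$ or $q$ is empty, or that the last letter of $p$ is not the first letter of $q$. Then $psq\in C$ and $t_{ps}t_{sq}=t_{psq}$. In particular, the $t_s$ are orthogonal idempotents whose sum is the unit of $J_C$.
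\end{corollary}

\begin{proof}
Any alternating contiguous subword of $psq$ lies within $ps$ or $sq$, so $psq\in C$. Since $\tb_p\tb_q=0$, the formula follows from Theorem \ref{thm:rec}.
\end{proof}

It remains to multiply two segments in the same letters. Fix an edge $\{a,b\}$ of weight $M\le\infty$. Let $a_k$ and $b_k$ be the alternating words of length $k$ in $a,b$ that begin with $a$ and $b$ respectively. Put $L_k=\tb_{a_k}+\tb_{b_k}$ for integers $0\le k\le M$. Thus $L_0=0$, and $L_M=0$ if $M$ is finite.

\begin{proposition}[Truncated Clebsch--Gordan rule; {\cite[Section 4.2]{Xu}}]\label{prop:CG}
For $1\le k,l<M$,
\[
L_kL_l=\sum_{d=\max(k+l-M,\,0)}^{\min(k,l)-1}L_{k+l-1-2d}.
\]
\end{proposition}

\begin{proof}
If $k+l-1\le M$, then Theorem \ref{thm:rec} and \eqref{eq:zero} give $L_kL_l=L_{k+l-1}+L_{k-1}L_{l-1}$. Iterating proves the rule for $k+l\le M$. Now let $M$ be finite. The same identity shows that $L_1$ acts as a unit on the $L_k$ and that $L_2L_k=L_{k+1}+L_{k-1}$ for $1\le k<M$. Hence the $L_k$ commute, and $L_{M-1}L_k=L_{M-k}$ by induction from $k=0,1$. In particular $L_{M-1}^2=L_1$, so $L_kL_l=L_{M-k}L_{M-l}$. This reduces the case $k+l>M$ to the previous one.
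\end{proof}

Multiplying this rule on the left by $t_a$ or $t_b$ gives the products of individual basis elements.

\section{$J_C$ and the Coxeter diagram}

Let $J_s=t_sJ_Ct_s$. It is spanned by the $t_x$ with $x\in C$ beginning and ending in $s$. The rings $J_C$ and $J_s$ are based rings in the sense of \cite[Chapter 3]{EGNO}, with nonnegative structure constants and anti-involution $t_x^*=t_{x^{-1}}$ (see \cite{EW} and \cite[13.9, 14.2]{LG}). The anti-involution of a based ring is determined by its basis and multiplication. So a ring isomorphism that carries basis to basis is an isomorphism of based rings.

\begin{theorem}[{\cite[Theorems 1.1--1.3]{Xu}}]\label{thm:diagram}
The following isomorphisms of based rings hold.
\begin{enumerate}
\item If all edges of $G$ have weight $3$, then $J_C\cong\Z\Pi(G)$ and $J_s\cong\Z\Pi_s(G)$ for all $s$. Here $\Pi(G)$ is the fundamental groupoid of $G$ on $S$, and $\Pi_s(G)$ is the fundamental group at $s$.
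\item If any two vertices of $G$ are joined by a walk whose edges have odd weight, then $J_r\cong J_s$ and $J_C\cong\mathrm{Mat}_{S\times S}(J_s)$ for all $r,s\in S$.
\item If $J_s$ has finite rank, then $J_s\cong J_{s'}$ for either generator $s'$ of some dihedral system.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Send a walk $(s_0,\dots,s_k)$ to $t_{s_0}t_{s_0s_1}\cdots t_{s_{k-1}s_k}$. Concatenation goes to multiplication, and walks that cannot be concatenated have product $0$. Theorem \ref{thm:rec} gives
\begin{equation}\label{eq:spur}
t_{ab}t_{ba}=\tb_{aba}+t_a=t_a\qquad\text{if }m(a,b)=3,
\end{equation}
so the image of a walk depends only on its homotopy class. Each class contains exactly one walk $x$ that does not backtrack. These walks are the words in $C$, and $x$ is sent to $t_x$ by Theorem \ref{thm:main}. Restricting to closed walks at $s$ gives the second isomorphism.

(2) Let $\{a,b\}$ have odd weight $M$ and put $u=t_{a_{M-1}}$. Then $u^*=t_{b_{M-1}}$, and $L_{M-1}^2=L_1$ gives $uu^*=t_a$ and $u^*u=t_b$. Multiplying such elements along a walk from $s$ to $r$ with odd weights gives $u_r\in t_sJ_Ct_r$ with $u_ru_r^*=t_s$ and $u_r^*u_r=t_r$. Hence $f\mapsto u_rfu_r^*$ is a ring isomorphism $J_r\to J_s$, with inverse $g\mapsto u_r^*gu_r$. If $u_r$ exists for all $r$, then $f\mapsto(u_qfu_r^*)_{q,r}$ is a ring isomorphism $J_C\to\mathrm{Mat}_{S\times S}(J_s)$, with inverse $(g_{qr})\mapsto\sum u_q^*g_{qr}u_r$. These maps and their inverses preserve nonnegative combinations of basis elements. They therefore preserve the indecomposable such combinations, which are the basis elements.

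(3) Suppose the component of $s$ in $G$ contains a cycle, or is a tree containing an edge of weight $\infty$ or two edges of weight at least $4$. Let $Z$ be, respectively, the cycle, the edge, or the shortest path containing the two edges. Walk from $s$ to $Z$ by a shortest path, make any number of round trips on $Z$, and return the same way. This gives infinitely many words in $C$ from $s$ to $s$, a contradiction.

So the component is a tree with all weights finite and at most one weight above $3$. If no weight exceeds $3$, then $J_s=\Z t_s$, as for the dihedral system of weight $3$. Otherwise let $\{a,b\}$ be the edge of weight $M>3$, with $a$ the end nearer to $s$. The proof of (2) shows $J_s\cong J_a$. A word in $C$ from $a$ to $a$ uses only $a$ and $b$, since otherwise it would backtrack along an edge of weight $3$ at a vertex farthest from $\{a,b\}$. So $J_a$ has basis $t_{a_k}$ with $k<M$ odd. By Proposition \ref{prop:CG}, these multiply exactly as in the dihedral system of weight $M$.
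\end{proof}

\section{Free fusion rings}

Let $A$ be a set with an involution $\alpha\mapsto\bar\alpha$ and a partially defined product $\circ$. The associated \emph{free fusion ring} \cite{BV,Raum} has the words in $A$ as a basis and the empty word as its unit. Its multiplication is determined by the recursion
\begin{equation}\label{eq:ffr}
(p\alpha)\cdot(\beta q)=p\alpha\beta q+p(\alpha\circ\beta)q+\delta_{\bar\alpha,\beta}\;p\cdot q
\end{equation}
for words $p,q$ and letters $\alpha,\beta$. The middle term is omitted when $\alpha\circ\beta$ is undefined.

\begin{theorem}[{\cite[Theorems 6.1, 6.2]{Xu}}]
In each case below, $J_0$ is isomorphic as a based ring to the free fusion ring of $A$.
\begin{enumerate}
\item $S=\{0,1,2\}$, with $m(0,1)=m(0,2)=3$ and $m(1,2)=\infty$. The set $A=\{\alpha,\bar\alpha\}$ has two elements, and $\circ$ is nowhere defined.
\item $S=\{0,1,\dots,n\}$, and $G$ consists of the path $1,\dots,n$ with weights $3$ and the edges $\{0,i\}$, $1\le i\le n$, with weight $\infty$. The set is $A=\{e_{ij}:1\le i,j\le n\}$, with $\bar e_{ij}=e_{ji}$ and with $e_{ij}\circ e_{jk}=e_{ik}$ as the only products.
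\end{enumerate}
\end{theorem}

\begin{proof}
In each case we give a bijection $\phi$ from the words in $A$ to the words in $C$ from $0$ to $0$, taking the empty word to $0$. It then suffices to check that the $t_{\phi(p)}$ satisfy \eqref{eq:ffr}. We use Corollary \ref{cor:glue} and \eqref{eq:spur} freely.

(1) In a word of $C$ from $0$ to $0$, record $\alpha$ for each step $12$ and $\bar\alpha$ for each step $21$. Every record comes from exactly one word, namely the one that visits $0$ only at its ends and between equal consecutive letters of the record. Let $\phi(p)$ be the word with record $p$. Then $t_{\phi(p\alpha)}t_{\phi(\alpha q)}=t_{\phi(p\alpha\alpha q)}$.

Next write $\phi(p\alpha)=X20$ and $\phi(\bar\alpha q)=02Y$. The word $X$ ends in $1$, and either $\phi(p)=X0$ or $X=\phi(p)1$. In both cases $t_Xt_{10}=t_{\phi(p)}$. Likewise $t_{01}t_Y=t_{\phi(q)}$, so $t_Xt_Y=t_{\phi(p)}t_{\phi(q)}$. By Theorem \ref{thm:rec},
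\[
t_{X20}\,t_{02Y}=t_{X2}\,t_{2Y}=t_{X2Y}+t_Xt_Y=t_{\phi(p\alpha\bar\alpha q)}+t_{\phi(p)}t_{\phi(q)} .
\]
The remaining cases follow by exchanging $1$ and $2$.

(2) Let $P_{ij}$ be the shortest walk from $i$ to $j$ in the path $1,\dots,n$, and put
\[
\phi(e_{ij}e_{kl}\cdots)=0P_{ij}0P_{kl}0\cdots0 .
\]
Cutting a word at its zeros shows that $\phi$ is a bijection. With $x=\phi(p)$ and $y=\phi(q)$, Theorem \ref{thm:rec} gives
\[
t_{\phi(pe_{ij})}\,t_{\phi(e_{kl}q)}=t_{\phi(pe_{ij}e_{kl}q)}+t_{xP_{ij}}\,t_{P_{kl}y}.
\]
The last term is $0$ if $j\ne k$. If $j=k$, it equals $t_{xi}\,t_{P_{ij}}t_{P_{jl}}\,t_{ly}=t_{xi}\,t_{P_{il}}\,t_{ly}$. For $i\ne l$ this is $t_{\phi(pe_{il}q)}$. For $i=l$ it is $t_{xi}t_{iy}=t_{\phi(pe_{ii}q)}+t_xt_y$, by Theorem \ref{thm:rec} again. This proves \eqref{eq:ffr}.
\end{proof}

\end{document}
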